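\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of global well-posedness and optimal time decay for the pressureless Euler-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang, Tang and Zou on the global existence and the $(1+t)^{-n/4}$ decay of small classical solutions to the pressureless Euler-Navier-Stokes system in $\R^n$, $n\geq3$. One energy inequality, combined with Nash's inequality, yields both the decay rate and the time integrability of the square root of the dissipation. The latter closes the low-frequency estimate by a linear absorption. The density is then bounded by means of Duhamel's formula. The proof uses no time-weighted energy, no induction on derivatives and no Littlewood-Paley theory, and its constants depend only on the dimension and the Sobolev index. We also show that the rate is attained whenever the initial momentum of the Euler phase is nonzero.
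\end{abstract}

\noindent\textbf{Key words:} Pressureless Euler-Navier-Stokes system, Nash inequality, optimal decay rates.\\
\textbf{MR Subject Classification:} 35B40, 35B65, 76N10

\section{Introduction}
We study the pressureless Euler-Navier-Stokes (E-NS) system in $\R^n$, $n\geq 3$,
\begin{equation}\label{ENS}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)=-\rho(u-v),\\
&v_t+v\cdot\nabla v+\nabla P=\Delta v+\rho(u-v),\\
&\dv v=0,
\end{aligned}
\right.
\end{equation}
subject to
\begin{equation}\label{data}
(\rho,u,v)|_{t=0}=(\rho_0,u_0,v_0).
\end{equation}
It models a cloud of particles, of density $\rho$ and velocity $u$, which exchanges momentum by friction with a viscous fluid of velocity $v$ and pressure $P$. Formally, it is the monokinetic case of the Vlasov-Navier-Stokes system, see \cite{CJ}. The density has no dissipation. To keep it small one needs derivatives of $u$ to be integrable in time, whereas the energy method only makes them square integrable.

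Choi and Jung \cite{CJ} constructed global solutions for data small in $H^s\times H^{s+2}\times(H^{s+1}\cap L^1)$, with velocities decaying like $(1+t)^{-\alpha}$ for every $\alpha<n/4$. Huang, Tang and Zou \cite{HTZ} obtained $\alpha=n/4$ without smallness of $\|v_0\|_{L^1}$. Their proof consists of a Fourier splitting argument \cite{S85} with a time-weighted bootstrap, a second weighted estimate for the derivatives, an induction on weighted dissipation integrals, and a final energy estimate.

Several other approaches are known. Choi, Jung and Kim \cite{CJK} reached $\alpha=n/4$ at lower regularity, with sharp rates for derivatives, when $\|v_0\|_{L^1}$ is small. They estimate a coupled family of space-time norms through the mild formulation, and then a family of time-weighted norms. Critical Besov spaces were used by Zhai, Chen, Li and Zhao \cite{ZCLZ} and by Lemari\'e \cite{L}. In \cite{L}, global existence requires no $L^1$ condition, and decay follows by Nash's method when both initial velocities lie in $\dot B^{-n/2}_{2,\infty}$. For $n=3$, Danchin \cite{D26} allowed large and rough densities, using three levels of energy estimates, a negative Besov norm, and Stokes estimates in a Lorentz space.

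These works go beyond \cite{HTZ} in directions that we do not pursue. Our aim is to show that the theorem of \cite{HTZ} has a much shorter proof. We prove it in the following form.

\begin{thm}\label{Th1}
Let $n\geq3$ and $s>\frac n2+1$ be integers. There are constants $\delta_*>0$ and $C>0$, depending only on $n$ and $s$, with the following property. If $\rho_0>0$, $\dv v_0=0$ and
\begin{equation}\label{small}
\|\rho_0\|_{H^s}+\|u_0\|_{H^{s+2}}+\|v_0\|_{H^{s+1}}\leq\delta_0\leq\delta_*,
\end{equation}
then \eqref{ENS}-\eqref{data} has a unique global classical solution
$$
(\rho,u,v)\in\CC([0,\infty);H^s\times H^{s+2}\times H^{s+1}).
$$
Its density is everywhere positive, and
\begin{equation}\label{bound}
\sup_{t\geq0}\big(\|\rho(t)\|_{H^s}+\|u(t)\|_{H^{s+2}}+\|v(t)\|_{H^{s+1}}\big)\leq C\delta_0.
\end{equation}
If moreover $\hat v_0\in L^\infty$, in particular if $v_0\in L^1$, then for all $t\geq0$
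\begin{equation}\label{decay}
\|u(t)\|_{H^{s+2}}+\|v(t)\|_{H^{s+1}}\leq C\big(\delta_0+\|\hat v_0\|_{L^\infty}\big)(1+t)^{-\frac n4}.
\end{equation}
\end{thm}

The same estimates show that the exponent cannot be improved.

\begin{thm}\label{Th2}
After decreasing $\delta_*=\delta_*(n,s)$ if necessary, the solution of Theorem \ref{Th1} has the following properties.

\noindent{\rm(1)} If $\|\hat v_0\|_{L^\infty}\leq\delta_0$ and $|\hat v_0(\xi)|\geq\delta_0^{3/2}$ for almost all $|\xi|\leq1$, then for large $t$
$$
\tfrac12\delta_0^{\frac32}(1+t)^{-\frac n4}\leq\|v(t)\|_{L^2}\leq C\delta_0(1+t)^{-\frac n4}.
$$
{\rm(2)} If $v_0\in L^1$ and $m_0=\int_{\R^n}\rho_0u_0\,dx$, then
$$
\liminf_{t\to\infty}\,t^{\frac n2}\|v(t)\|_{L^2}^2\geq(8\pi)^{-\frac n2}\Big(1-\frac1n\Big)|m_0|^2.
$$
\end{thm}

\begin{rem}
Theorem \ref{Th1} contains \cite[Theorem 1.1]{HTZ}. The condition $s\geq2\lfloor n/2\rfloor+1$ assumed there implies $s>n/2+1$, and
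$$
\delta_0+\|\hat v_0\|_{L^\infty}\leq\mathcal I_0:=\delta_0+\|\rho_0\|_{L^1}+\|v_0\|_{L^1}.
$$
In addition, $\delta_*$ and $C$ do not depend on the $L^1$ norms, $\rho_0\in L^1$ is not needed, and \eqref{decay} includes $\nabla^{s+2}u$.
\end{rem}

\begin{rem}\label{zero}
Part (1) of Theorem \ref{Th2} is \cite[Theorem 1.2]{HTZ} with $\|v_0\|_{L^1}$ replaced by the smaller norm $\|\hat v_0\|_{L^\infty}$. Without such a change the hypotheses cannot be met. Indeed, if $v_0\in L^1$ is divergence free, then $\hat v_0$ is continuous and $\eta\cdot\hat v_0(r\eta)=0$ for all $\eta\in\R^n$ and $r>0$, so $\hat v_0(0)=0$. For small $\delta_0$, an admissible real field in (1) is given by
$$
\hat v_0(\xi)=i\delta_0^{\frac32}(\xi_1^2+\xi_2^2)^{-\frac12}(-\xi_2,\xi_1,0,\dots,0)\,\mathbf 1_{\{|\xi|\leq1\}}.
$$
Part (2) gives optimality within the class $v_0\in L^1$.
\end{rem}

Let us describe the proof. While the solution is small, an energy $\E\simeq\|u\|_{H^{s+2}}^2+\|v\|_{H^{s+1}}^2$ and its dissipation $\D$ satisfy $\E'+\frac12\D\leq0$. Put $B=\E(0)^{1/2}+\sup_t\|\hat v(t)\|_{L^\infty}$. Nash's inequality takes the form $\E^{1+2/n}\leq CB^{4/n}\D$, and it has two consequences:
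$$
\E(t)\leq CB^2(1+t)^{-\frac n2},\qquad \int\D^{\frac12}dt\leq CB.
$$
The force acting on $v$, drag and convection together, is bounded in $L^1(\R^n)$ by a small multiple of $\D^{1/2}$. Since the second bound is \emph{linear} in $B$, the contribution of this force to $\hat v$ can be absorbed, however large $\|v_0\|_{L^1}$ is. This gives the decay of all derivatives at once, and it is the main simplification.

The same integral controls the density if $\delta_*$ may depend on $\|v_0\|_{L^1}$, as it does in the proof in \cite{HTZ}; see Remark \ref{shortcut}. To remove this dependence, we apply Duhamel's formula in a norm which has $9/4$ derivatives at low frequencies. Since $2<9/4<n/2+1$, this norm is integrable in time along the heat flow and still dominates the Lipschitz norm.

The tools are known. Nash's method \cite{N} was applied to fluid-particle systems in \cite{D24,L,D26}. The energy inequality is a differential form of the unweighted estimate in \cite{HTZ}. Time-integrated bounds from the mild formulation and from the equation for $u-v$ appear in \cite{CJK,L}. Bounding $\int\D^{1/2}dt$ by a power of the energy is the computation of \L ojasiewicz for the length of a gradient trajectory. The lower bounds rest on comparison with the heat flow, as in \cite{S91,HTZ}. No earlier result on \eqref{ENS} is used below.

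Section \ref{S2} collects notation and standard estimates. Theorem \ref{Th1} is proved in Section \ref{S3}, and Theorem \ref{Th2} in Section \ref{S4}.

\section{Preliminaries}\label{S2}
\subsection{Notations}
The integers $n\geq3$ and $s>n/2+1$ are fixed, so that $s\geq3$. The letters $C$ and $c$ stand for positive constants depending only on $n$ and $s$. Function spaces are over $\R^n$, and $(\cdot,\cdot)$ is the $L^2$ inner product. We write $\nabla^kf$ for the tensor of all derivatives of order $k$, and $\|f\|_{H^k}^2=\sum_{j=0}^k\|\nabla^jf\|_{L^2}^2$. The space $X=H^s\times H^{s+2}\times H^{s+1}$ carries the sum of the three norms. We set
$$
\hat f(\xi)=(2\pi)^{-\frac n2}\int_{\R^n}f(x)e^{-ix\cdot\xi}dx.
$$
The Leray projector $\PP$ is the multiplier with symbol $\PP(\xi)=I-\xi\otimes\xi/|\xi|^2$. It is an orthogonal projection in each $H^k$.

\subsection{Auxiliary lemmas}
We use Moser's inequalities \cite[Proposition 2.1]{M}. For $|\alpha|=k$ with $1\leq k\leq s+2$,
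\begin{align}
\|\partial^\alpha(fg)\|_{L^2}&\leq C\big(\|f\|_{L^\infty}\|\nabla^kg\|_{L^2}+\|g\|_{L^\infty}\|\nabla^kf\|_{L^2}\big),\label{M1}\\
\|\partial^\alpha(fg)-f\partial^\alpha g\|_{L^2}&\leq C\big(\|\nabla f\|_{L^\infty}\|\nabla^{k-1}g\|_{L^2}+\|g\|_{L^\infty}\|\nabla^kf\|_{L^2}\big).\label{M2}
\end{align}
The first holds for $f,g\in H^k\cap L^\infty$, and the second for $f\in H^k$, $\nabla f\in L^\infty$ and $g\in H^{k-1}\cap L^\infty$.

\begin{lem}\label{calc}
For functions in $H^{s-1}$, $H^s$ and $H^{s+2}$, respectively,
\begin{align}
\|f\|_{L^\infty}&\leq C\|\nabla f\|_{H^{s-2}},\label{sob}\\
\|fg\|_{H^s}&\leq C\|f\|_{H^s}\big(\|g\|_{L^\infty}+\|\nabla^sg\|_{L^2}\big),\label{prod}\\
\|f\cdot\nabla f\|_{H^{s+1}}&\leq C\|\nabla f\|_{H^{s+1}}^2.\label{quad}
\end{align}
\end{lem}
\begin{proof}
Since $n\geq3$ and $s-1>n/2$, the function $(|\xi|+|\xi|^{s-1})^{-1}$ is in $L^2$. The Cauchy-Schwarz inequality applied to $\|\hat f\|_{L^1}$ gives \eqref{sob}. For \eqref{prod}, use $\|h\|_{H^s}\leq C(\|h\|_{L^2}+\|\nabla^sh\|_{L^2})$, then \eqref{M1} and \eqref{sob}. For \eqref{quad}, use $\|f\cdot\nabla f\|_{L^2}\leq\|f\|_{L^\infty}\|\nabla f\|_{L^2}$, then \eqref{M1} for $1\leq k\leq s+1$, and \eqref{sob}.
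\end{proof}

Next we recall the standard theory of the linear heat and transport equations.

\begin{lem}\label{linear}
Let $0<T\leq1$.

\noindent{\rm(1)} Let $0\leq k\leq s$, $f_0\in H^{k+1}$ and $g\in L^2(0,T;H^k)$. The problem $f_t-\Delta f=g$, $f(0)=f_0$, has a unique solution in $\CC([0,T];H^{k+1})$. It is given by Duhamel's formula, and
$$
\|f\|_{L^\infty(0,T;H^{k+1})}+\|f\|_{L^2(0,T;H^{k+2})}\leq C\big(\|f_0\|_{H^{k+1}}+\|g\|_{L^2(0,T;H^k)}\big).
$$
{\rm(2)} Let $k\in\{0,1,s,s+2\}$, $f_0\in H^k$, $g\in L^1(0,T;H^k)$ and $\|b\|_{L^\infty(0,T;H^{s+2})}\leq R$. The problem $f_t+b\cdot\nabla f=g$, $f(0)=f_0$, has a unique solution in $\CC([0,T];H^k)$, and
$$
\|f\|_{L^\infty(0,T;H^k)}\leq Ce^{CRT}\big(\|f_0\|_{H^k}+\|g\|_{L^1(0,T;H^k)}\big).
$$
If $k\geq s$ and $0\leq j\leq k$, then $\|\nabla^jf\|_{L^2}^2$ is absolutely continuous and
\begin{equation}\label{trans}
\frac12\frac d{dt}\|\nabla^jf\|_{L^2}^2\leq(\nabla^jg,\nabla^jf)+C\big(\|\nabla b\|_{L^\infty}\|\nabla^jf\|_{L^2}+\|\nabla f\|_{L^\infty}\|\nabla^jb\|_{L^2}\big)\|\nabla^jf\|_{L^2},
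\end{equation}
where the term containing $\|\nabla^jb\|_{L^2}$ is absent for $j=0$.
\end{lem}

Part (1) is the energy estimate for the heat equation. For the solvability and the bound in (2), see \cite[Theorems 3.14 and 3.19]{BCD}. Inequality \eqref{trans} follows by differentiating the equation, applying \eqref{M2}, and integrating the transport term by parts. At top order this is justified by Friedrichs' mollification lemma.

The last lemma concerns the norm
$$
\|f\|_*=\|\mu\hat f\|_{L^2},\qquad\mu(\xi)=|\xi|^{\frac94}+|\xi|^{s+1}.
$$

\begin{lem}\label{star}
For $f\in H^{s+1}$ and $g\in H^s$,
\begin{gather}
\|\nabla f\|_{L^\infty}+\|\Delta f\|_{L^\infty}+\|\nabla^sf\|_{H^1}\leq C\|f\|_*\leq C\|f\|_{H^{s+1}},\label{star1}\\
\int_0^\infty\|e^{t\Delta}g\|_*\,dt\leq C\|g\|_{H^s}.\label{star2}
\end{gather}
\end{lem}
\begin{proof}
The function $(|\xi|+|\xi|^2)/\mu(\xi)$ is $O(|\xi|^{-5/4})$ at the origin and $O(|\xi|^{1-s})$ at infinity, so it is in $L^2$. The two $L^\infty$ bounds follow by Cauchy-Schwarz. The rest of \eqref{star1} follows from $|\xi|^s+|\xi|^{s+1}\leq2\mu(\xi)\leq4(1+|\xi|)^{s+1}$.

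For $a=1$ and for $a=9/4$ we have $\mu(\xi)\leq2|\xi|^a(1+|\xi|)^s$ and $|\xi|^ae^{-t|\xi|^2}\leq Ct^{-a/2}$. Hence $\|e^{t\Delta}g\|_*\leq C\min\{t^{-1/2},t^{-9/8}\}\|g\|_{H^s}$, which gives \eqref{star2}.
\end{proof}

\section{Global well-posedness and the upper bound on the decay}\label{S3}
Set
$$
w=u-v,\qquad F=\rho w-v\cdot\nabla v.
$$
For solutions in $\CC([0,T];X)$, the continuity equation gives $\rho=\rho_0\exp(-\int_0^t\dv u\,d\tau)>0$ along the characteristics of $u$. We may therefore divide the momentum equation by $\rho$. After applying $\PP$ to the fluid equation, we see that \eqref{ENS} is equivalent to
\begin{equation}\label{red}
\rho_t+u\cdot\nabla\rho=-\rho\dv u,\qquad u_t+u\cdot\nabla u=v-u,\qquad v_t-\Delta v=\PP F,
\end{equation}
with $\nabla P=(I-\PP)F$. Every term here is in $\CC([0,T];H^{s-1})$, so such solutions are classical. Subtracting the last two equations gives
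\begin{equation}\label{weq}
w_t+w=-\Delta v-u\cdot\nabla u-\PP F.
\end{equation}

The local theory is routine. We include it for completeness.

\begin{thm}\label{local}
There is $T_0=T_0(n,s)>0$ such that, if $\|(\rho_0,u_0,v_0)\|_X\leq1$, $\rho_0>0$ and $\dv v_0=0$, then \eqref{ENS}-\eqref{data} has a solution in $\CC([0,T_0];X)$. On any interval $[0,T]$, a solution in $\CC([0,T];X)$ is unique and satisfies $v\in L^2(0,T;H^{s+2})$.
\end{thm}
\begin{proof}
For $R\geq1\geq T$, let $K$ be the closed ball of radius $R$ in $L^\infty(0,T;X)$. Give it the distance $d$ of $L^\infty(0,T;L^2\times H^1\times H^1)$. It is complete by weak lower semicontinuity of the norm. For $U=(\rho,u,v)\in K$, define $\Phi U=(\tilde\rho,\tilde u,\tilde v)\in\CC([0,T];X)$ by solving in turn
$$
\tilde v_t-\Delta\tilde v=\PP F,\qquad\tilde u_t+u\cdot\nabla\tilde u=\tilde v-u,\qquad\tilde\rho_t+u\cdot\nabla\tilde\rho=-\rho\dv u,
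$$
with the data \eqref{data}. By \eqref{prod}, $\|F\|_{H^s}+\|\rho\dv u\|_{H^s}\leq CR^2$. Lemma \ref{linear}, including its bound for $\tilde v$ in $L^2(0,T;H^{s+2})$, gives
$$
\|\Phi U\|_{L^\infty(0,T;X)}\leq Ce^{CRT}(1+T^{\frac12}R^2).
$$
Thus $\Phi K\subset K$ if we choose $R$ large and then $T$ small.

For $U_1,U_2\in K$, write $f^\sharp=f_1-f_2$. Then $(\partial_t-\Delta)\tilde v^\sharp=\PP F^\sharp$ and
$$
(\partial_t+u_1\cdot\nabla)\tilde u^\sharp=\tilde v^\sharp-u^\sharp-u^\sharp\cdot\nabla\tilde u_2,\qquad
(\partial_t+u_1\cdot\nabla)\tilde\rho^\sharp=-(\rho\dv u)^\sharp-u^\sharp\cdot\nabla\tilde\rho_2,
$$
with zero data. Since $X\subset W^{1,\infty}\times W^{2,\infty}\times W^{1,\infty}$,
$$
\|F^\sharp\|_{L^2}+\|u^\sharp\cdot\nabla\tilde u_2\|_{H^1}+\|(\rho\dv u)^\sharp\|_{L^2}+\|u^\sharp\cdot\nabla\tilde\rho_2\|_{L^2}\leq CR\,d(U_1,U_2).
$$
Lemma \ref{linear} yields $d(\Phi U_1,\Phi U_2)\leq CRe^{CRT}T^{1/2}d(U_1,U_2)$. Hence $\Phi$ has a fixed point for small $T$, and this solves \eqref{red}. The same inequality on successive short intervals, with $R$ bounding two given solutions, proves uniqueness. The last assertion follows from Lemma \ref{linear}(1).
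\end{proof}

Define $\Z(t)=\|(\rho,u,v)(t)\|_X$ and
\begin{align*}
\E&=2\|v\|_{H^{s+1}}^2+\|\nabla u\|_{H^{s+1}}^2+\|w\|_{L^2}^2,\\
\D&=\|\nabla v\|_{H^{s+1}}^2+\|\nabla u\|_{H^{s+1}}^2+\|w\|_{L^2}^2.
\end{align*}
Since $u=v+w$, the energy $\E$ is equivalent to $\|u\|_{H^{s+2}}^2+\|v\|_{H^{s+1}}^2$. In the next three propositions, $(\rho,u,v)\in\CC([0,T];X)$ is a solution satisfying the a priori assumption
\begin{equation}\label{apriori}
\sup_{0\leq t\leq T}\Z(t)\leq\delta,
\end{equation}
where $\delta\in(0,1]$ is sufficiently small in terms of $n$ and $s$. The constants $C$ depend on neither $T$ nor $\delta$. We begin with the energy inequality.

\begin{prop}\label{pE}
Under \eqref{apriori}, for almost all $t\in[0,T]$,
\begin{equation}\label{energy}
\E'+\tfrac12\D\leq0.
\end{equation}
\end{prop}
\begin{proof}
By Cauchy-Schwarz and \eqref{prod},
\begin{equation}\label{force}
\|F\|_{L^1}+\|F\|_{H^s}\leq C\big(\|\rho\|_{H^s}\|w\|_{H^s}+\|v\|_{H^s}\|\nabla v\|_{H^s}\big)\leq C\Z\D^{\frac12}.
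\end{equation}
As $v\in L^2(0,T;H^{s+2})$ and $v_t\in L^2(0,T;H^s)$, the equation for $v$ gives
$$
\frac12\frac d{dt}\|v\|_{H^{s+1}}^2+\|\nabla v\|_{H^{s+1}}^2=(F,v)-(F,\Delta v)_{H^s}\leq\|F\|_{L^1}\|v\|_{L^\infty}+\|F\|_{H^s}\|\Delta v\|_{H^s}.
$$
By \eqref{sob} and \eqref{force}, it follows that
\begin{equation}\label{e1}
\frac d{dt}\|v\|_{H^{s+1}}^2+2\|\nabla v\|_{H^{s+1}}^2\leq C\delta\D.
\end{equation}
Next, apply \eqref{trans} with $f=b=u$ and $g=v-u$, and sum over $1\leq j\leq s+2$. Since $\|\nabla u\|_{L^\infty}\leq C\delta$, Young's inequality gives
\begin{equation}\label{e2}
\frac d{dt}\|\nabla u\|_{H^{s+1}}^2+\|\nabla u\|_{H^{s+1}}^2\leq\|\nabla v\|_{H^{s+1}}^2+C\delta\D.
\end{equation}
Finally, test \eqref{weq} with $2w$. Since $\|u\cdot\nabla u\|_{L^2}+\|F\|_{L^2}\leq C\delta\D^{1/2}$,
\begin{equation}\label{e3}
\frac d{dt}\|w\|_{L^2}^2+\|w\|_{L^2}^2\leq\|\Delta v\|_{L^2}^2+C\delta\D\leq\|\nabla v\|_{H^{s+1}}^2+C\delta\D.
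\end{equation}
Adding twice \eqref{e1} to \eqref{e2} and \eqref{e3}, we obtain $\E'+\D\leq C\delta\D$. It remains to take $C\delta\leq\frac12$.
\end{proof}

The decay rate now follows without any further energy estimate.

\begin{prop}\label{pN}
Assume \eqref{apriori} and $\hat v_0\in L^\infty$, and put $B_0=\E(0)^{1/2}+\|\hat v_0\|_{L^\infty}$. Then
\begin{equation}\label{concl}
\E(t)\leq CB_0^2(1+t)^{-\frac n2}\quad(0\leq t\leq T),\qquad\int_0^T\D^{\frac12}dt\leq CB_0.
\end{equation}
\end{prop}
\begin{proof}
Let $B=\E(0)^{1/2}+\sup_{0\leq t\leq T}\|\hat v(t)\|_{L^\infty}$. Duhamel's formula
\begin{equation}\label{duh}
\hat v(t,\xi)=e^{-t|\xi|^2}\hat v_0(\xi)+\int_0^te^{-(t-\tau)|\xi|^2}\PP(\xi)\hat F(\tau,\xi)\,d\tau
\end{equation}
and \eqref{force} show that
\begin{equation}\label{B}
B\leq B_0+\int_0^T\|F\|_{L^1}dt\leq B_0+C\delta\int_0^T\D^{\frac12}dt<\infty.
\end{equation}
If $\E$ vanishes at some time, then $u=v=0$ from that time on, by \eqref{energy}. So we need only consider the interval on which $\E>0$.

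For every $r>0$, splitting the frequencies at $|\xi|=r$ gives $\|v\|_{L^2}^2\leq CB^2r^n+r^{-2}\D$. Optimizing in $r$, we get Nash's inequality
$$
\|v\|_{L^2}^2\leq CB^{\frac4{n+2}}\D^{\frac n{n+2}}.
$$
The remaining part $\E-2\|v\|_{L^2}^2$ obeys the same bound, since it is at most $2\D$ and also at most $\E(0)\leq B^2$. Therefore
\begin{equation}\label{nash}
\E^{1+\frac2n}\leq CB^{\frac4n}\D.
\end{equation}

We combine \eqref{nash} with $\D\leq-2\E'$ in two ways. First, $(\E^{-2/n})'\geq cB^{-4/n}$, while $\E(0)^{-2/n}\geq B^{-4/n}$. Hence
\begin{equation}\label{n1}
\E(t)\leq CB^2(1+t)^{-\frac n2}.
\end{equation}
Second,
$$
\D^{\frac12}=\D^{-\frac12}\D\leq CB^{\frac2n}\E^{-\frac12-\frac1n}(-\E').
$$
Since $\frac12+\frac1n<1$, integration in time gives
\begin{equation}\label{n2}
\int_0^T\D^{\frac12}dt\leq CB^{\frac2n}\E(0)^{\frac12-\frac1n}\leq CB.
\end{equation}
Inserting this in \eqref{B} yields $B\leq B_0+C\delta B$. Thus $B\leq2B_0$ when $C\delta\leq\frac12$, and \eqref{concl} follows from \eqref{n1} and \eqref{n2}.
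\end{proof}

We turn to the density. This step does not use $\hat v_0\in L^\infty$.

\begin{prop}\label{pR}
Under \eqref{apriori}, $\|\rho(t)\|_{H^s}\leq C\|\rho_0\|_{H^s}$ for $0\leq t\leq T$.
\end{prop}
\begin{proof}
Apply \eqref{trans} with $f=\rho$, $b=u$, $g=-\rho\dv u$ and $j=0,s$, and bound $g$ by \eqref{prod}. This gives
\begin{equation}\label{rho}
\frac d{dt}\big(\|\rho\|_{L^2}^2+\|\nabla^s\rho\|_{L^2}^2\big)\leq C\big(\|\nabla u\|_{L^\infty}+\|\nabla^su\|_{H^1}\big)\|\rho\|_{H^s}^2.
\end{equation}
By \eqref{star1} and Gr\"onwall's lemma, it suffices to show that $\int_0^T\|u\|_*dt\leq C$.

Write Duhamel's formula for $v$ with the kernel $e^{t\Delta}$, and for $u_t+u=v-u\cdot\nabla u$ and \eqref{weq} with the kernel $e^{-t}$. Integrating in time, and using Fubini's theorem and Lemma \ref{star}, we find
\begin{align*}
\int_0^T\|v\|_*dt&\leq C\Z(0)+C\int_0^T\|F\|_{H^s}dt,\\
\int_0^T\big(\|u\|_*+\|w\|_{L^\infty}\big)dt&\leq C\Z(0)+C\int_0^T\big(\|v\|_*+\|u\cdot\nabla u\|_{H^{s+1}}+\|F\|_{H^s}\big)dt.
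\end{align*}
Here we also used $\|\PP F\|_{L^\infty}\leq C\|F\|_{H^s}$. Let $A=\|u\|_*+\|v\|_*+\|w\|_{L^\infty}$, which is continuous on $[0,T]$. By \eqref{quad}, \eqref{prod} and \eqref{star1},
$$
\|u\cdot\nabla u\|_{H^{s+1}}+\|F\|_{H^s}\leq C\D+C\|\rho\|_{H^s}\big(\|w\|_{L^\infty}+\|\nabla^sw\|_{L^2}\big)\leq C\D+C\delta A.
$$
Moreover, $\int_0^T\D\,dt\leq2\E(0)\leq C\Z(0)$ by \eqref{energy}. Altogether,
$$
\int_0^TA\,dt\leq C\Z(0)+C\delta\int_0^TA\,dt.
$$
For $C\delta\leq\frac12$ we conclude that $\int_0^TA\,dt\leq C\Z(0)\leq C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th1}}]
Fix $\delta=\delta(n,s)$ so that the three propositions hold. By Propositions \ref{pE} and \ref{pR}, assumption \eqref{apriori} implies $\Z(t)\leq C_*\Z(0)$ on $[0,T]$, for some $C_*=C_*(n,s)\geq1$. Set $\delta_*=\delta/(2C_*)$.

Let $T^*$ be the supremum of all $T$ such that the solution exists on $[0,T]$ and satisfies \eqref{apriori}. Theorem \ref{local} and \eqref{small} give $T^*>0$, and $\Z\leq C_*\delta_0\leq\delta/2$ on $[0,T^*)$. Suppose that $T^*<\infty$. Applying Theorem \ref{local} at a time close to $T^*$ extends the solution beyond $T^*$. By continuity, \eqref{apriori} then holds for some $T>T^*$, a contradiction.

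Hence the solution is global and satisfies \eqref{bound}. Its uniqueness and the positivity of $\rho$ were shown above. Finally, \eqref{decay} follows from Proposition \ref{pN}, because $B_0\leq C\delta_0+\|\hat v_0\|_{L^\infty}$.
\end{proof}

\begin{rem}\label{shortcut}
If $v_0\in L^1$ and $\delta_*$ may depend on $\|v_0\|_{L^1}$, then Lemma \ref{star} and the argument after \eqref{rho} can be omitted. Indeed, the coefficient in \eqref{rho} is at most $C\D^{1/2}$, and \eqref{n2} gives
$$
\int_0^T\D^{\frac12}dt\leq C(\delta_0+\|v_0\|_{L^1})^{\frac2n}\delta_0^{1-\frac2n}\leq C
$$
as soon as $\delta_0\leq1$ and $\delta_0^{n-2}\|v_0\|_{L^1}^2\leq1$.
\end{rem}

\section{Optimality of the decay rate}\label{S4}
Both lower bounds come from the integrability of $F$ in space and time.

\begin{prop}\label{pF}
If $\hat v_0\in L^\infty$, the solution of Theorem \ref{Th1} satisfies
$$
\int_0^\infty\|F\|_{L^1}dt\leq C\delta_0\big(\delta_0+\|\hat v_0\|_{L^\infty}\big),\qquad
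\int_0^\infty\!\!\int_{\R^n}F\,dx\,dt=\int_{\R^n}\rho_0u_0\,dx.
$$
\end{prop}
\begin{proof}
The inequality follows from \eqref{force}, \eqref{bound} and \eqref{concl}. The tensors $v\otimes v$ and $\rho u\otimes u$ belong to $W^{1,1}$, so their divergences have integral zero. The momentum equation therefore gives
$$
\int_{\R^n}F\,dx=\int_{\R^n}\rho w\,dx=-\frac d{dt}\int_{\R^n}\rho u\,dx.
$$
By \eqref{bound} and \eqref{decay}, $\|\rho u\|_{L^1}\leq\|\rho\|_{L^2}\|u\|_{L^2}\to0$ as $t\to\infty$. Integration in time proves the identity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th2}}]
Put $V(t,\eta)=\hat v(t,\eta/\sqrt t)$, so that $t^{n/4}\|v(t)\|_{L^2}=\|V(t)\|_{L^2}$. By \eqref{duh},
\begin{equation}\label{V}
V(t,\eta)=e^{-|\eta|^2}\hat v_0(\eta/\sqrt t)+\PP(\eta)\int_0^te^{-(1-\tau/t)|\eta|^2}\hat F(\tau,\eta/\sqrt t)\,d\tau.
\end{equation}

(1) The upper bound is \eqref{decay}. By Proposition \ref{pF}, the last term of \eqref{V} has modulus at most $C\delta_0^2$. Since $\int_{\R^n}e^{-2|\eta|^2}d\eta=(\pi/2)^{n/2}>1$, there is $r=r(n)$ with $\int_{|\eta|\leq r}e^{-2|\eta|^2}d\eta=1$. For $t\geq r^2$ and small $\delta_*$, the triangle inequality in $L^2(\{|\eta|\leq r\})$ gives
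$$
\|V(t)\|_{L^2}\geq\delta_0^{\frac32}-C\delta_0^2\geq\tfrac12\delta_0^{\frac32}.
$$
This proves the lower bound, as $t^{-n/4}\geq(1+t)^{-n/4}$.

(2) By Remark \ref{zero}, $\hat v_0$ is continuous and vanishes at the origin. Each $\hat F(\tau,\cdot)$ is continuous and bounded by $\|F(\tau)\|_{L^1}$. Proposition \ref{pF} and dominated convergence in \eqref{V} thus give
$$
\lim_{t\to\infty}V(t,\eta)=(2\pi)^{-\frac n2}e^{-|\eta|^2}\PP(\eta)m_0\qquad(\eta\neq0).
$$
The mean of $|\PP(\eta)m_0|^2$ over the unit sphere is $(1-\frac1n)|m_0|^2$. By Fatou's lemma,
\[
\liminf_{t\to\infty}\|V(t)\|_{L^2}^2\geq(2\pi)^{-n}\Big(\frac\pi2\Big)^{\frac n2}\Big(1-\frac1n\Big)|m_0|^2=(8\pi)^{-\frac n2}\Big(1-\frac1n\Big)|m_0|^2.\qedhere
\]
\end{proof}

\end{document}
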